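\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cxf}{\mathrm{cx}_F}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\title{Carries, cyclic orders and the Frobenius complexity of Hibi rings in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

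\begin{document}
\maketitle
\sloppy

\begin{abstract}
Let $R$ be a non-Gorenstein Hibi ring over a field of characteristic $p$ and $d+1$ the analytic spread of its anticanonical ideal. Miyazaki proved that the Frobenius complexity $\cxf(R)$ tends to $d$ as $p\to\infty$. We compute $\cxf(R)$ for each $p$ in terms of spectral radii of explicit integer matrices. We deduce that it lies between the Frobenius complexities of the rings of $(d+1)\times2$ and $(d+1)\times d$ matrices of rank at most one. In particular, $\log_p\binom{p+d-1}{d}\leq\cxf(R)<d$. Further, $\cxf(R)$ is an integer or transcendental, and it is transcendental if $p\geq d!$. We also determine the rate of convergence to $d$. Finally, we show that $\cxf(R)$ is eventually increasing in $p$, although its values at finitely many given primes can be put in any prescribed order.
\end{abstract}

\section{Introduction}

Let $R$ be a local or graded ring of prime characteristic $p$. The $p^e$-linear endomorphisms, $e\geq0$, of the injective hull of the residue field form a noncommutative graded ring $\FF$, introduced by Lyubeznik and Smith \cite{ls}. This ring is often not finitely generated. Enescu and Yao \cite{ey1} measured the failure by the exponential growth rate of the number of new generators in degree $e$. The logarithm of this rate to the base $p$ is the Frobenius complexity $\cxf(R)$.

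Their main examples are the Segre products $R_{m,n}$ of polynomial rings in $m$ and $n$ variables, $m>n\geq2$. In \cite{ey2} they expressed $\cxf(R_{m,n})$ by the spectral radius of a matrix and showed that it tends to $m-1$ as $p\to\infty$; see also \cite{am}. These rings are Hibi rings. Page \cite{pag} found the limit for the anticanonical level Hibi rings. Answering her question, Miyazaki \cite[Theorem 8.5]{miy} proved that every non-Gorenstein Hibi ring $R$ satisfies
\begin{equation}\label{eq:miy}
\lim_{p\to\infty}\cxf(R)=d,
\end{equation}
where $d+1$ is the analytic spread of the anticanonical ideal. These limit theorems leave open the value in any given characteristic. To our knowledge, the Segre products are the only non-Gorenstein Hibi rings for which this value is in the literature.

Our aim is to replace \eqref{eq:miy} by an exact formula, valid for all non-Gorenstein Hibi rings and all primes (Theorem \ref{thm:main}). The formula yields
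\begin{equation}\label{eq:intro}
\log_p\binom{p+d-1}{d}=\cxf(R_{d+1,2})\leq\cxf(R)\leq\cxf(R_{d+1,d})<d.
\end{equation}
The two Segre products have the same $d$ as $R$, so both bounds are optimal for every pair $(d,p)$. In particular, the limit \eqref{eq:miy} is never attained. The formula also shows that $\cxf(R)$ is an integer or a transcendental number, and that it is transcendental for $p\geq d!$.

We then study the dependence on $p$. We prove in Theorem \ref{thm:rate} that
$$
\cxf(R)=d-\frac{\log(d!/N)}{\log p}+O\Bigl(\frac1{p\log p}\Bigr),
$$
where the integer $N$, $0<N<d!$, counts certain cyclic orders, and that $\cxf(R)$ is strictly increasing for large $p$. The tables in \cite{am} might suggest that it increases from $p=2$ on. This is false: finitely many primes can be ranked in any order by the Frobenius complexity of a Hibi ring, with arbitrarily large gaps (Theorem \ref{thm:order}).

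The contents of the sections are as follows. In \S\ref{sec:pre} we fix notation and describe the generators of the anticanonical powers by the bounded faces of a polyhedron. This is a reformulation of the description of the fiber cone in \cite[\S5]{miy}.

In \S\ref{sec:carry} we attach to each bounded face a matrix which records carries in base $p$, and show that these matrices govern the growth of $\FF$. The use of such a matrix goes back to \cite{ey1,ey2}, where the carries are integers. Here they are divisor classes.

In \S\ref{sec:cyclic} we compare this matrix with a matrix of binomial coefficients indexed by cyclic orders, in the spirit of the relation between carries and card shuffling found by Diaconis and Fulman \cite{df}. In \S\ref{sec:max} we show that the second matrix is nonempty for every maximal bounded face, adapting an argument of Miyazaki.

The exact formula and the bounds \eqref{eq:intro} are proved in \S\ref{sec:main}, without using \eqref{eq:miy}. The last section treats the dependence on $p$.

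\section{Posets, Hibi rings and the anticanonical polyhedron}\label{sec:pre}

We write $\NN=\{0,1,2,\ldots\}$. Inequalities between vectors, the roundings $\lfloor\cdot\rfloor$, $\lceil\cdot\rceil$ and the fractional part $\{\cdot\}$ are taken entrywise. The spectral radius of a square matrix $M$ is $\rho(M)$, and it is $0$ if $M$ is empty. We use the Perron--Frobenius theory of nonnegative matrices freely; see \cite{sen}. In particular, for such a matrix $\rho(M)$ is the exponential growth rate of the largest row sum of $M^n$, and also equals $\max_g\limsup_nM^n(g,g)^{1/n}$.

Throughout, $P$ is a finite poset with a least element $x_0$, and $P^+$ is obtained by adding a greatest element $\infty$. Let $E$ be the set of edges of the Hasse diagram of $P^+$, that is, of pairs $a=(x,y)$ such that $y$ covers $x$, written $x\lessdot y$. A vector indexed by $S\subset E$ is extended by zero to $E$. The indicator vector of $S$ is $\one_S$, and $\one=\one_E$. We extend $\nu\in\RR^P$ by $\nu(\infty)=0$ and define $\partial\nu\in\RR^E$ by
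$$
\partial\nu(x,y)=\nu(x)-\nu(y).
$$
The map $\partial$ is injective, and $\partial\nu$ is integral only if $\nu$ is integral.

Let $\KK$ be a field of characteristic $p$ and put $T^\nu=\prod_{x\in P}T_x^{\nu(x)}$. The Hibi ring of $P$ is the ring $R$ spanned over $\KK$ by the $T^\nu$ with $\nu\in\ZZ^P$ and $\partial\nu\geq0$. By \cite{hib}, it is normal and Cohen--Macaulay, and it is Gorenstein exactly when $P$ is pure, i.e., when all maximal chains have the same length. Let $\omega$ be its canonical ideal.

\begin{fact}[{\cite[Corollary 3.1, Proposition 3.2]{pag}, \cite[Theorem 2.9]{miy}}]\label{fact:basis}
For $n\geq0$, the divisorial power $\omega^{(-n)}$ equals $(\omega^{(-1)})^n$ and has the $\KK$-basis $\{T^\nu\mid\nu\in\ZZ^P,\ \partial\nu\geq-n\one\}$.
\end{fact}

Let $\pi\colon\RR^E\to\RR^E/\partial\RR^P$ be the projection, and set
$$
\Cl=\pi(\ZZ^E),\qquad\kappa=\pi(\one),\qquad X_n=\{\xi\in\NN^E\mid\pi(\xi)=n\kappa\}.
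$$
The lattice $\Cl$ is the class group of $R$. The map $\nu\mapsto\partial\nu+n\one$ identifies the monomials of $\omega^{(-n)}$ with $X_n$, and its minimal monomial generators with the minimal elements of $X_n$.

By a \emph{cycle} $C$ we mean a simple cycle of the Hasse diagram with a direction of travel. Let $C^+$ and $C^-$ be the sets of edges traversed upward and downward. For $g=\pi(\xi)$, the number $g(C)=\sum_{a\in C^+}\xi(a)-\sum_{a\in C^-}\xi(a)$ depends only on $g$.

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item If $\theta\in\RR^E$ and $\pi(\theta)\in\Cl$, then $\pi(\theta)=\pi(\xi)$ for some $\xi\in\ZZ^E$ with $\lfloor\theta\rfloor\leq\xi\leq\lceil\theta\rceil$.
\item Let $g\in\Cl$ and $S\subset E$. Then $g\in\pi(\NN^S)$ if and only if $g(C)\geq0$ for every cycle $C$ with $C^-\cap S=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $\theta=\xi_0+\partial\nu$ with $\xi_0\in\ZZ^E$, and take $\xi=\xi_0+\partial\lfloor\nu\rfloor$.

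(2) Write $g=\pi(\xi)$ with $\xi\in\ZZ^E$. We ask for an integral solution of the inequalities $\nu(y)-\nu(x)\leq\xi(x,y)$ for $(x,y)\in E$ and $\nu(x)-\nu(y)\leq-\xi(x,y)$ for $(x,y)\in E\setminus S$. The assertion is the usual criterion that a system of difference inequalities is solvable exactly when its weighted digraph has no negative cycle.
\end{proof}

\begin{definition}
The \emph{anticanonical polyhedron} of $P$ is
$$
\Pi=\{\xi\in\RR^E\mid\xi\geq0,\ \pi(\xi)=\kappa\}.
$$
A \emph{face} always means a nonempty face of $\Pi$. For a face $F$, let $S(F)$ be the support of a relative interior point of $F$. The edges outside $S(F)$ are called \emph{tight}. The \emph{components} of $F$ are the connected components of the graph on $P^+$ formed by the tight edges.
\end{definition}

The sets $S(F)$ are exactly the supports of the points of $\Pi$, and $F=\Pi\cap\RR^{S(F)}$. By Lemma \ref{lem:int}(1), $F$ contains an integral point. Let $V_F$ be the space of those $\nu\in\RR^P$ that are constant on each component. The affine span of $F$ is a translate of $\partial V_F$. Hence $F$ has $\dim F+1$ components, and $F$ is bounded exactly when no nonzero $\nu\in V_F$ satisfies $\partial\nu\geq0$.

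\begin{lemma}[{cf.\ \cite[Theorem 5.1]{miy}}]\label{lem:gen}
For $n>0$, an element $\xi\in X_n$ is minimal if and only if $\xi/n$ lies in a bounded face.
\end{lemma}
\begin{proof}
Let $F$ be the face with $S(F)=\supp\xi$. If $\xi'\in X_n$ is smaller than $\xi$, then $\xi-\xi'$ is an unbounded direction of $F$. Conversely, suppose that $0\neq\nu\in V_F$ and $\partial\nu\geq0$. Let $\chi$ be the indicator function of $\{x\mid\nu(x)>0\}$. Then $0\neq\partial\chi\in\{0,1\}^{S(F)}$, so $\xi-\partial\chi$ is a smaller element of $X_n$.
\end{proof}

From now on, \emph{$d$ is the largest dimension of a bounded face}. By Lemma \ref{lem:gen}, the Hilbert polynomial of the fiber cone of $\omega^{(-1)}$ has degree $d$. Thus $d+1$ is the analytic spread of $\omega^{(-1)}$, as in the introduction.

Let $\FF=\bigoplus_{e\geq0}\FF^e$ be the ring of Frobenius operators on the injective hull of the residue field of the completion $\hat R$ at the irrelevant ideal. Let $c_e$ be the minimal number of generators over $\hat R$ of $\FF^e$ modulo products of elements of smaller degree, and put
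$$
\lambda=\limsup_{e\to\infty}c_e^{1/e}.
$$
If $\FF$ is not finitely generated over $\hat R$, then $\cxf(R)=\log_p\lambda$ by definition \cite{ey1}.

\begin{fact}[{\cite[Theorem 3.3]{kssz}}]\label{fact:kssz}
The graded ring $\FF$ is isomorphic to $\bigoplus_{e\geq0}\omega^{(1-p^e)}\otimes_R\hat R$, with the product $u*v=uv^{p^i}$ for $u$ of degree $i$.
\end{fact}

\begin{definition}
Let $\xi\in X_{p^e-1}$ and $0<i<e$. We say that $\xi$ \emph{splits at level $i$} if $\xi=\xi'+p^i\xi''$ with $\xi'\in X_{p^i-1}$ and $\xi''\in X_{p^{e-i}-1}$. We call $\xi$ \emph{new} if it is minimal and splits at no level.
\end{definition}

By Facts \ref{fact:basis} and \ref{fact:kssz}, the products of elements of smaller degree generate the same submodule of $\FF^e$ as the monomials that split. Therefore \emph{$c_e$ is the number of new elements of $X_{p^e-1}$}.

\section{The carry matrix of a bounded face}\label{sec:carry}

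In this section we bound $\lambda$ from both sides by the spectral radii of finitely many matrices.

Consider the finite set $\CC=\Cl\cap\pi((0,1)^E)$. There is $\nu$ with all entries of $\partial\nu$ positive. Adding small multiples of $\pm\partial\nu$ shows that $\CC$ is unchanged if $(0,1)$ is replaced by $[0,1)$ or by $(0,1]$. Up to the choice of sign, $\CC$ is the set of conic classes of \cite{bg}, studied for Hibi rings in \cite{hn}.

\begin{definition}\label{def:M}
Let $F$ be a bounded face and $S=S(F)$. Set
$$
\Sigma_F=\{g\in\CC\cap\pi([0,1]^S)\mid\kappa-g\notin\pi(\NN^S)\}.
$$
The \emph{carry matrix} $M_F$ is the matrix indexed by $\Sigma_F$ with entries
$$
M_F(g,g')=\#\{\delta\in\{0,\ldots,p-1\}^S\mid g+\pi(\delta)=pg'\}.
$$
\end{definition}

The set $\Sigma_F$ is independent of $p$. An \emph{$F$-walk} of length $n$ consists of classes $g_0,\ldots,g_n\in\Cl$ and vectors $\delta_0,\ldots,\delta_{n-1}\in\{0,\ldots,p-1\}^S$ with $pg_{i+1}=g_i+\pi(\delta_i)$. It satisfies
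\begin{equation}\label{eq:walk}
p^ng_n=g_0+\pi\Bigl(\sum_{i<n}p^i\delta_i\Bigr).
\end{equation}
The entries of $M_F^n$ count the $F$-walks in $\Sigma_F$, i.e., those with all $g_i\in\Sigma_F$.

Let $\Sigma'_F=\{g\in\CC\mid\kappa-g\notin\pi(\NN^S)\}$. By \eqref{eq:walk}, every class on a closed $F$-walk belongs to $\pi([0,1]^S)$. Hence the matrix on $\Sigma'_F$ defined by the same formula also has spectral radius $\rho(M_F)$.

For $\xi\in X_{p^e-1}$ and $0\leq i\leq e$, put
$$
u_i=\lfloor\xi/p^i\rfloor,\qquad g_i=p^{e-i}\kappa-\pi(u_i).
$$
We call $g_i$ the $i$-th \emph{carry} of $\xi$. The digit vectors $\delta_i=u_i-pu_{i+1}$ satisfy $pg_{i+1}=g_i+\pi(\delta_i)$. Moreover $p^ig_i=\pi(\one+\xi-p^iu_i)$, so $g_i\in\CC$. Substituting $w=u_i-\xi''$ in the definition of splitting, we obtain
\begin{equation}\label{eq:split}
\xi\text{ splits at level }i\iff\kappa-g_i=\pi(w)\text{ for some }w\in\NN^E\text{ with }w\leq u_i.
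\end{equation}

\begin{lemma}\label{lem:upper}
We have $\lambda\leq\max\{1,\max_F\rho(M_F)\}$, where $F$ runs over the bounded faces.
\end{lemma}
\begin{proof}
There are finitely many pairs $(g,S)$ with $g\in\CC$ and $S\subset E$. We may therefore choose $q=p^k$, $k\geq1$, so that the following hold for all of them.
\begin{enumerate}
\item[(a)] If $\kappa\notin\pi(\RR^S)$, then $n\kappa-g\notin\pi(\RR^S)$ for all $n\geq q$.
\item[(b)] If $g\in\pi(\RR^S)$, then $g\in\pi((-q,q)^S)$.
\item[(c)] If $\kappa-g\in\pi(\NN^S)$, then $\kappa-g\in\pi(\{0,\ldots,q\}^S)$.
\end{enumerate}
Let $\xi\in X_{p^e-1}$ be new. Call a level $i$ regular if $0<i\leq e-k$ and every nonzero entry of $u_i$ is at least $q$. For a given edge $a$, the inequality $0<u_i(a)<q$ holds for at most $k$ levels. So at most $b=1+k+k\#E$ of the levels $0,\ldots,e$ are irregular.

Let $i$ be regular and $S=\supp u_i$. Since $p^{e-i}\kappa-g_i=\pi(u_i)$, condition (a) shows that $\kappa$, and hence $g_i$, lies in $\pi(\RR^S)$. By (b), $g_i=\pi(v)$ with $v\in(-q,q)^S$. Then $(u_i+v)/p^{e-i}$ is a point of $\Pi$ with support $S$, so $S=S(F)$ for a face $F$. As $S\subset\supp\xi$, this face is bounded by Lemma \ref{lem:gen}. By (c) and \eqref{eq:split}, we have $g_i\in\Sigma'_F$. Further, $\supp\delta_i\subset S$ and $\supp u_{i+1}=S$, because $q\geq p$.

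Thus, on each maximal interval of regular levels, the carries and digits of $\xi$ form an $F$-walk in $\Sigma'_F$ for one bounded face $F$. There are at most $b$ such intervals. The element $\xi$ is determined by their positions, by the walks, by at most $2b$ further digit vectors and by $u_e$. The vector $u_e$ is bounded independently of $e$, again by Lemma \ref{lem:gen}. Hence $c_e=O(e^bt^e)$ as $e\to\infty$ for every $t>\max\{1,\max_F\rho(M_F)\}$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\lambda\geq\rho(M_F)$ for every bounded face $F$.
\end{lemma}
\begin{proof}
Let $S=S(F)$. If $q=p^k>1$ is large, then for each $g\in\Sigma_F$ there are $r_g\in\{0,\ldots,q-1\}^E$ and $v_g\in\NN^S$ with
$$
\pi(r_g)=qg-\kappa,\qquad\pi(v_g)=q\kappa-g.
$$
Indeed, write $g=\pi(\theta)=\pi(\theta')$ with $\theta\in(0,1)^E$ and $\theta'\in[0,1]^S$, and let $\zeta$ be a relative interior point of $F$. Then apply Lemma \ref{lem:int}(1) to $q\theta-\one$ and to $q\zeta-\theta'$.

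To an $F$-walk of length $n$ in $\Sigma_F$ we attach
$$
\xi=r_{g_0}+q\sum_{i<n}p^i\delta_i+qp^nv_{g_n}.
$$
By \eqref{eq:walk}, $\xi\in X_{p^e-1}$ with $e=n+2k$, and the $(k+i)$-th carry of $\xi$ is $g_i$ for $0\leq i\leq n$. In particular, $\xi$ determines the walk. The vector $\lfloor\xi/p^{k+i}\rfloor$ is supported in $S$, so by \eqref{eq:split} $\xi$ splits at none of the levels $k,\ldots,k+n$.

Choose a minimal element $\xi_*\leq\xi$ of $X_{p^e-1}$. It does not split at these levels either, since $\xi-\xi_*$ could be added to the first summand of a splitting. The difference $\xi-\xi_*$ lies in the polyhedron
$$
\{\eta\geq0\mid\pi(\eta)=0,\ \eta(a)\leq q\text{ for }a\notin S\}.
$$
This polyhedron has the same recession cone as $F$ and is therefore bounded. So each $\xi_*$ comes from a bounded number of walks.

Write $\xi_*=\sum_{j<s}p^{e_j}\eta_j$ with $0=e_0<\cdots<e_s=e$ and $\eta_j\in X_{p^{e_{j+1}-e_j}-1}$, taking $s$ as large as possible. Then every $\eta_j$ is new, and $\xi_*$ splits at $e_1,\ldots,e_{s-1}$. Hence $e_j<k$ and $e_{j+1}>k+n$ for some $j$. The other summands have total degree less than $2k$, so there are boundedly many choices for them. It follows that the number of $F$-walks of length $n$ in $\Sigma_F$ is $O(c_{n+1}+\cdots+c_{n+2k})$ as $n\to\infty$.
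\end{proof}

\section{Cyclic orders associated to a bounded face}\label{sec:cyclic}

Fix a bounded face $F$, and put $f=\dim F$ and $S=S(F)$. Let
$$
\TT_F=V_F/(V_F\cap\ZZ^P)\cong(\RR/\ZZ)^f.
$$
A point $\phi\in\TT_F$ places the $f+1$ components on the circle $\RR/\ZZ$, with the component of $\infty$ at $0$. We first express walks by division by $p$ in $\TT_F$.

\begin{lemma}\label{lem:torus}
Fix $\theta_0\in[0,1]^S$ with $g_0=\pi(\theta_0)\in\Cl$. For an $F$-walk of length $n$ from $g_0$, put $\theta_{i+1}=(\theta_i+\delta_i)/p$. Then $\theta_i\in[0,1]^S$, $\pi(\theta_i)=g_i$, and there is a unique $\phi_i\in\TT_F$ with $\theta_i\equiv\partial\phi_i\pmod{\ZZ^E}$. We have $p\phi_{i+1}=\phi_i$, and $\phi_n$ determines the walk. In particular, $\rho(M_F)\leq p^f$.
\end{lemma}
\begin{proof}
The first two assertions follow by induction. By Lemma \ref{lem:int}(1), $\theta_i$ differs from a vector in $\{0,1\}^S$ by an element of $\partial\RR^P\cap\RR^S=\partial V_F$. This gives $\phi_i$. It is unique because $\partial$ is injective modulo integers, and $p\theta_{i+1}\equiv\theta_i$ gives $p\phi_{i+1}=\phi_i$. Finally, $\theta_i$ and $\phi_{i+1}$ determine $\delta_i=p\theta_{i+1}-\theta_i$ modulo $p$, and so they determine $\delta_i$. There are $p^{fn}$ solutions of $p^n\phi_n=\phi_0$.
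\end{proof}

In the rest of this section we assume $f\geq1$. Call $\phi\in\TT_F$ \emph{generic} if it takes distinct values on distinct components. It then defines one of the $f!$ cyclic orders of the components, denoted $\sigma(\phi)$.

Given a cyclic order $\sigma$, number the components $0,\ldots,f$ along $\sigma$, beginning with that of $\infty$. Let $U(\sigma)$ be the set of edges $(x,y)$ such that the component of $x$ has a smaller number than that of $y$. For another cyclic order $\tau$, let $w(\sigma,\tau)$ be the number of times the numbering decreases as one goes once around $\tau$. Then $1\leq w(\sigma,\tau)\leq f$ and $w(\sigma,\sigma)=1$.

\begin{definition}\label{def:A}
Let $\Omega_F$ be the set of cyclic orders $\sigma$ for which there is a cycle $C$ such that all edges of $C^-$ are tight and $\#(C^+\setminus U(\sigma))<\#C^-$. We set
$$
A_F=\left(\binom{p+f-w(\sigma,\tau)}{f}\right)_{\sigma,\tau\in\Omega_F}.
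$$
\end{definition}

If a generic $\phi$ is represented by $\nu$ with values in $[0,1)$, then $\{\partial\phi\}=\partial\nu+\one_{U(\sigma(\phi))}$. Hence Lemma \ref{lem:int}(2) gives
\begin{equation}\label{eq:omega}
\sigma(\phi)\in\Omega_F\iff\kappa-\pi(\{\partial\phi\})\notin\pi(\NN^S).
\end{equation}

Fix an integral point $\xi_0\in F$, and identify $V_F$ with the affine span of $F$ by $\nu\mapsto\xi_0+\partial\nu$. The hyperplanes on which the values of $\nu$ at two different components differ by an integer cut $V_F$ into unimodular simplices, called alcoves (see \cite{lp}). The cyclic order is constant on the interior of an alcove, and $F$ is a union of alcoves.

\begin{lemma}\label{lem:alcove}
A cyclic order lies outside $\Omega_F$ if and only if it is the cyclic order of an alcove contained in $F$. In particular, $\#\Omega_F\leq f!-1$. For $f\geq2$, equality holds if and only if $F$ is a unimodular simplex.
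\end{lemma}
\begin{proof}
Let $\nu\in V_F$ represent a generic $\phi$. The elements of $\ZZ^S$ of class $\kappa-\pi(\{\partial\phi\})$ are exactly the vectors
\begin{equation}\label{eq:reps}
\lfloor\xi_0+\partial(\nu+z)\rfloor,\qquad z\in V_F\cap\ZZ^P.
\end{equation}
Such a vector is nonnegative exactly when $\xi_0+\partial(\nu+z)\in F$. With \eqref{eq:omega}, this proves the first assertion. If $F$ is not a single alcove, it contains two alcoves with a common facet. Their cyclic orders differ by the exchange of two neighbors, so they are distinct when $f\geq2$.
\end{proof}

The next count is the formula for a riffle shuffle followed by a cut; see Fulman \cite{ful}. We include the short proof.

\begin{lemma}\label{lem:shuffle}
Let $\phi$ be generic and $\sigma=\sigma(\phi)$. The $p^f$ solutions $\phi'$ of $p\phi'=\phi$ are generic, and exactly $\binom{p+f-w(\sigma,\tau)}{f}$ of them have the cyclic order $\tau$.
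\end{lemma}
\begin{proof}
Genericity is clear. Write $\tau=(B_0,\ldots,B_f)$ and $B_{f+1}=B_0$. The numbers $s_i=\{\phi(B_{i+1})-\phi(B_i)\}$ have sum $w(\sigma,\tau)$. A point $\phi'$ with cyclic order $\tau$ is given by its successive gaps $t_0,\ldots,t_f>0$, whose sum is $1$. The equation $p\phi'=\phi$ says that $pt_i=s_i+n_i$ with $n_i\in\NN$. Thus we are counting the solutions of $n_0+\cdots+n_f=p-w(\sigma,\tau)$.
\end{proof}

Consequently, the row sum of $A_F^n$ at $\sigma(\phi_0)$ is the number of sequences $\phi_1,\ldots,\phi_n$ with $p\phi_{i+1}=\phi_i$ and all $\sigma(\phi_i)\in\Omega_F$. The formula $w(\sigma,\tau)=\sum s_i$ also shows that $w$ is invariant under any relabeling of the components.

\begin{lemma}\label{lem:compare}
We have $\rho(A_F)\leq\rho(M_F)\leq\max\{\rho(A_F),p^{f-1}\}$.
\end{lemma}
\begin{proof}
Given a sequence $\phi_0,\ldots,\phi_n$ as above, put $\theta_i=\{\partial\phi_i\}\in[0,1)^S$. The classes $\pi(\theta_i)$ and the vectors $p\theta_{i+1}-\theta_i$ form an $F$-walk, which lies in $\Sigma_F$ by \eqref{eq:omega}. For fixed $\phi_0$, different sequences give different walks. This proves the first inequality.

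For the second, fix $g\in\Sigma_F$. We estimate the number of closed $F$-walks of length $n$ in $\Sigma_F$ based at $g$. The polytope $Q=\{\theta\in[0,1]^S\mid\pi(\theta)=g\}$ lies in a translate of $\partial V_F$. By \eqref{eq:walk}, a closed walk is determined by the integral point $\sum p^i\delta_i$ of $(p^n-1)Q$. If $\dim Q<f$, there are $O(p^{(f-1)n})$ such points.

If $\dim Q=f$, apply Lemma \ref{lem:torus} with a point $\theta_0\in Q$ for which $\phi_0$ is generic. Then all $\phi_i$ are generic, and it suffices to show that $g_i\in\Sigma_F$ implies $\sigma(\phi_i)\in\Omega_F$. We have $\theta_i=\{\partial\phi_i\}+\one_L$, where $L\subset S$ consists of edges with both ends in one component. For $a\in L$, the $a$-th coordinate is constant and nonzero on $F$, so $\xi_0(a)\geq1$. Suppose that $\sigma(\phi_i)\notin\Omega_F$, and take $v\in\NN^S$ of class $\kappa-\pi(\{\partial\phi_i\})$. By \eqref{eq:reps}, $v$ agrees with $\xi_0$ on $L$. Hence $v-\one_L$ lies in $\NN^S$. Its class is $\kappa-g_i$, so $g_i\notin\Sigma_F$.
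\end{proof}

We close this section with the largest matrix allowed by Lemma \ref{lem:alcove}.

\begin{lemma}\label{lem:Lambda}
Let $f\geq2$. The matrix with entries $\binom{p+f-w(\sigma,\tau)}{f}$, indexed by all cyclic orders of $f+1$ symbols except one, is irreducible. Its spectral radius $\Lambda_f$ does not depend on the omitted order, and $p^{f-1}<\Lambda_f<p^f$.
\end{lemma}
\begin{proof}
Independence follows by relabeling. Join two cyclic orders if they differ by the exchange of two neighbors. Then $w=2$ in both directions, and the corresponding entries are positive. The resulting graph is connected and vertex transitive. A finite connected graph has a vertex whose removal leaves it connected, so here every vertex has this property. Thus our matrix and the full matrix on all $f!$ orders are irreducible. The full matrix has row sums $p^f$, whence $\Lambda_f<p^f$.

Now consider the orders in which three fixed symbols have the orientation opposite to that in the omitted order. By Lemma \ref{lem:shuffle}, applied also to these three symbols alone, the corresponding principal submatrix has all row sums equal to $\binom{p+1}2p^{f-2}$. This exceeds $p^{f-1}$.
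\end{proof}

\section{Maximal bounded faces}\label{sec:max}

In this section we show that $\Omega_F$ is nonempty when $F$ is maximal among the bounded faces and $P$ is not pure. The zigzags below are a variant of the sequences with condition N of \cite{miy}. The chain we construct is the one used in \cite[Lemma 8.2]{miy} for faces of dimension $d$.

For a face $F$, write $x\preceq y$ if there is a saturated chain from $x$ up to $y$, possibly of length $0$, all of whose edges are tight. A \emph{zigzag} is a sequence
$$
x_0\preceq y_0\geq x_1\preceq y_1\geq\cdots\geq x_t\preceq y_t=\infty.
$$

\begin{lemma}\label{lem:zigzag}
\begin{enumerate}
\item A face is bounded if and only if it has a zigzag.
\item Let $F$ be a maximal bounded face with a zigzag as above. Suppose that $J\subset P^+$ is closed upward or closed downward under $\preceq$, and that $x_i\in J\Leftrightarrow y_i\in J$ for all $i$. Then $J$ is a union of components.
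\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that there is a zigzag. If $\nu\in V_F$ and $\partial\nu\geq0$, then $\nu(x_0)=\nu(y_0)\leq\nu(x_1)=\cdots=\nu(\infty)=0$, so $\nu=0$. Conversely, let $I$ be the set of elements reachable from $x_0$ by going up tight edges and down arbitrary edges. If there is no zigzag, then $\infty\notin I$. The indicator function $\chi$ of $I$ is then a nonzero element of $V_F$ with $\partial\chi\geq0$.

(2) Passing to the complement, we may assume that $J$ is closed downward. Let $\chi$ be its indicator function, shifted by a constant so that $\chi(\infty)=0$. Then $\partial\chi\geq0$ on the tight edges. If $\zeta$ is a relative interior point of $F$ and $\varepsilon>0$ is small, then $\zeta+\varepsilon\partial\chi$ is a relative interior point of a face $F'\supset F$. Since $\chi$ is constant on every tight chain from $x_i$ to $y_i$, the given sequence is also a zigzag for $F'$. Hence $F'=F$, and $\partial\chi$ vanishes on all tight edges.
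\end{proof}

\begin{lemma}\label{lem:nonempty}
If $P$ is not pure and $F$ is a maximal bounded face, then $\dim F\geq2$ and $\Omega_F\neq\emptyset$.
\end{lemma}
\begin{proof}
Take a zigzag with $t$ minimal. Then $x_i\not\preceq y_j$ for $i<j$, and $x_j\not\leq y_i$ for $j\geq i+2$. Let $B_i$ be the component containing $x_i$ and $y_i$.

The set $\{z\mid z\succeq x_l\text{ for some }l\leq i\}$ contains $x_j$ and $y_j$ for $j\leq i$, and neither of them for $j>i$. By Lemma \ref{lem:zigzag}(2), it is a union of components. So $B_0,\ldots,B_t$ are distinct. The same lemma now gives
\begin{equation}\label{eq:block}
B_i=\{z\mid z\succeq x_i\}=\{z\mid z\preceq y_i\}.
\end{equation}
It also shows that any other component $B$ equals $\{z'\mid z'\succeq z\}$ for every $z\in B$, so that $B$ is a single point. These conclusions hold for every zigzag with $t$ minimal.

We claim that there is a chain $z_0\lessdot\cdots\lessdot z_u$, $u\geq1$, without tight edges, such that $z_0,z_u\in B_t$, $z_0\preceq z_u$, and $z_0,\ldots,z_{u-1}$ lie in distinct components.

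Suppose first that $t=0$. Some edge is not tight, for otherwise $\kappa=0$ and $P$ would be pure. As $x_0,\infty\in B_0$, this edge extends to a saturated chain $z_0,\ldots,z_u$ that meets $B_0$ exactly in its ends. Only $z_0\preceq z_u$ remains to be checked. If it failed, Lemma \ref{lem:zigzag}(2) would apply to the zigzag $x_0\preceq z_u\geq z_0\preceq\infty$ and the set $J=\{z\mid z\succeq z_0\}$. It would give $z_u\in B_0=J$, a contradiction.

Suppose next that $t>0$. Follow a saturated chain from $z_0=x_t$ through $y_{t-1}$ towards $\infty$, and stop at the first element $z_u\in B_t$ above $y_{t-1}$. Then $z_0\preceq z_u$ by \eqref{eq:block}. The chain misses $B_i$ for $i\leq t-2$, since $x_t\not\leq y_i$. An element of the chain in $B_{t-1}$ can replace $y_{t-1}$ in the zigzag, so it equals $y_{t-1}$ by \eqref{eq:block}. Likewise, an element of the chain in $B_t$ below $y_{t-1}$ can replace $x_t$, so it equals $x_t$. The claim follows.

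Let $C$ be the cycle that goes up this chain and returns along a tight chain from $z_u$ down to $z_0$. Two different saturated chains with the same ends both have length at least $2$, so $\#C^-\geq2$. For a relative interior point $\zeta$ of $F$, we have
$$
u-\#C^-=\kappa(C)=\sum_{a\in C^+}\zeta(a)>0.
$$
Hence $u\geq3$ and $\dim F\geq2$. Let $\sigma$ be a cyclic order in which the components of $z_0,\ldots,z_{u-1}$ occur in this order. Since $z_0$ is in the component of $\infty$, all edges of $C^+$ except the last belong to $U(\sigma)$. Thus $\sigma\in\Omega_F$.
\end{proof}

\section{Frobenius complexity of Hibi rings in a fixed characteristic}\label{sec:main}

Suppose that $P$ is not pure. By Lemma \ref{lem:nonempty}, we have $d\geq2$, and $A_F$ is nonempty for a bounded face $F$ of dimension $d$. Its diagonal entries are $\binom{p+d-1}d>1$. Lemmas \ref{lem:upper}, \ref{lem:lower} and \ref{lem:compare} therefore give
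\begin{equation}\label{eq:exact}
\lambda=\max_F\rho(M_F)\geq\binom{p+d-1}{d}.
\end{equation}
In particular, $\FF$ is not finitely generated. Before stating the main theorem, we look at the Segre products.

\begin{example}\label{ex:segre}
For $R_{m,n}$ with $m>n\geq2$, the Hasse diagram of $P^+$ is one cycle $C$, with $\#C^+=m$ and $\#C^-=n$. Evaluation at $C$ identifies $\Cl$ with $\ZZ$, the class $\kappa$ with $m-n$, and $\CC$ with $\{g\mid-n<g<m\}$. The bounded faces are the faces of the simplex $\Pi\cap\RR^{C^+}$. So $d=m-1$, and the simplex is unimodular if $n=m-1$. Its carry matrix is indexed by $m-n<g,g'<m$, and its $(g,g')$ entry is the coefficient of $t^{pg'-g}$ in $(1+t+\cdots+t^{p-1})^m$. The proper faces give matrices that are entrywise no larger. Thus \eqref{eq:exact} recovers the formula of Enescu and Yao \cite{ey2}. For $n=2$ the matrix has a single entry, namely $\binom{p+d-1}d$.
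\end{example}

Recall that a \emph{Perron number} is a real algebraic integer larger than the absolute values of all its other conjugates.

\begin{thm}\label{thm:main}
Let $R$ be a non-Gorenstein Hibi ring over a field of any characteristic $p>0$, and let $d+1$ be the analytic spread of $\omega^{(-1)}$. Then $d\geq2$, and the following hold.
\begin{enumerate}
\item $\cxf(R)=\log_p\max_F\rho(M_F)$, where $F$ runs over the bounded faces of $\Pi$.
\item We have the optimal bounds
$$
\log_p\binom{p+d-1}{d}=\cxf(R_{d+1,2})\leq\cxf(R)\leq\cxf(R_{d+1,d})<d.
$$
Moreover, $\cxf(R)=\cxf(R_{d+1,d})$ if and only if some bounded face of dimension $d$ is a unimodular simplex.
\item $p^{\cxf(R)}$ is a Perron number, and $\cxf(R)$ is an integer or transcendental.
\item Suppose that $\binom{p+d-1}d>p^{d-1}$, as is the case for $p\geq d!$. Then
$$
\cxf(R)=\log_p\max_F\rho(A_F),
$$
where $F$ runs over the bounded faces of dimension $d$. This number is transcendental and lies between $d-1$ and $d$.
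\end{enumerate}
\end{thm}
\begin{proof}
Assertion (1) and the lower bound in (2) are \eqref{eq:exact} and Example \ref{ex:segre}. By Lemmas \ref{lem:torus} and \ref{lem:compare},
\begin{equation}\label{eq:sandwich}
\max_{\dim F=d}\rho(A_F)\leq\lambda\leq\max\Bigl\{p^{d-1},\max_{\dim F=d}\rho(A_F)\Bigr\}.
\end{equation}
A proper principal submatrix of an irreducible nonnegative matrix has strictly smaller spectral radius. So Lemmas \ref{lem:alcove} and \ref{lem:Lambda} show that $\rho(A_F)\leq\Lambda_d$ for $\dim F=d$, with equality exactly when $F$ is a unimodular simplex. Since $p^{d-1}<\Lambda_d$, we get $\lambda\leq\Lambda_d<p^d$, and $\lambda=\Lambda_d$ exactly when such a face exists. It exists for $R_{d+1,d}$, and (2) follows.

For (3), let $g\in\Sigma_F$. By Lemma \ref{lem:int}(1), $g=\pi(\theta)$ with $\theta\in\{0,1\}^{S(F)}$. The digit vector $(p-1)\theta$ shows that $M_F(g,g)>0$. Hence every irreducible diagonal block of $M_F$ is primitive. Since $\lambda$ is the spectral radius of such a block, it is a Perron number.

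If $\log_p\lambda$ is rational, then a power of $\lambda$ is a power of $p$, and all conjugates of $\lambda$ have the same absolute value. So $\lambda\in\ZZ$, and $\log_p\lambda$ is an integer. By the Gelfond--Schneider theorem (see \cite{bak}), $p^\beta$ is transcendental for every irrational algebraic $\beta$. So if $\log_p\lambda$ is irrational, it is transcendental.

Under the hypothesis of (4), the left side of \eqref{eq:sandwich} exceeds $p^{d-1}$ and therefore equals $\lambda$. Then $d-1<\cxf(R)<d$, and (3) applies.
\end{proof}

\begin{remark}
For $d=2$ the two bounds coincide. Thus every Hibi ring of anticanonical analytic spread $3$ has Frobenius complexity $\log_p(p(p+1)/2)$.

The hypothesis in (4) cannot be dropped. When it fails, $\cxf(R_{d+1,2})\leq d-1$. Moreover, in characteristic $2$ we have $\cxf(R_{2^k,2})=k$ for all $k\geq2$, so both alternatives in (3) occur.
\end{remark}

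We have not been able to decide the following question.

\begin{prob}
Can a non-Gorenstein Hibi ring of odd characteristic have integral Frobenius complexity?
\end{prob}

\section{Dependence on the characteristic}\label{sec:p}

Theorem \ref{thm:main} shows that $\cxf(R)$ depends only on $P$ and $p$. In this section we denote it by $\cxf(P,p)$. We begin with large $p$.

\begin{thm}\label{thm:rate}
Suppose that $P$ is not pure, and let $N$ be the maximum of $\#\Omega_F$ over the bounded faces of dimension $d$. Then $1\leq N\leq d!-1$, and for $p\geq d!$,
$$
\left|\cxf(P,p)-d+\frac{\log(d!/N)}{\log p}\right|\leq\frac{d(d-1)}{p\log p}.
$$
Further, there is a convergent power series $\gamma\in\QQ[[t]]$ with $\gamma(0)=N/d!$ such that $\cxf(P,p)=d+\log_p\gamma(1/p)$ for all large $p$. In particular, $\cxf(P,p)$ is strictly increasing for large $p$.
\end{thm}
\begin{proof}
The bounds on $N$ are Lemmas \ref{lem:alcove} and \ref{lem:nonempty}. If $\dim F=d$, the entries of $A_F$ lie between $\binom pd$ and $\binom{p+d-1}d$. By Theorem \ref{thm:main}(4),
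$$
\prod_{i<d}\Bigl(1-\frac ip\Bigr)\leq\frac{d!\,\lambda}{Np^d}\leq\prod_{i<d}\Bigl(1+\frac ip\Bigr).
$$
As $p\geq d!\geq2(d-1)$, we have $|\log(1\pm i/p)|\leq2i/p$ for $i<d$. This gives the estimate.

The entries of $p^{-d}A_F$ are polynomials in $t=1/p$ with rational coefficients and constant term $1/d!$. At $t=0$, the dominant eigenvalue $\#\Omega_F/d!$ is simple and rational. By the implicit function theorem, the spectral radius is given near $t=0$ by a convergent series in $\QQ[[t]]$. One of these finitely many series is the largest for all small $t>0$, and we take it as $\gamma$. The derivative of $\log\gamma(1/x)/\log x$ is
$$
\frac{\log(d!/N)+o(1)}{x\log^2x}\qquad(x\to\infty),
$$
which is eventually positive.
\end{proof}

To control small primes, we construct posets whose Frobenius complexity reflects the multiplicative order of $p$ modulo given integers.

Fix a nonempty finite set $\MM$ of integers $m\geq2$. For an integer $h>4\max\MM$, put
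$$
j=h^2,\qquad\varepsilon=1/h,\qquad W(\alpha)=\lceil j!\,(\alpha-2\varepsilon)^{-j}\rceil.
$$
A \emph{block of modulus $m$} consists of an element $b$, called its \emph{hub}, of $W(1/m)$ pairwise incomparable chains below $b$, and of $W(1-1/m)$ pairwise incomparable chains above $b$. Each of these chains has $j$ elements and is called a lower or upper \emph{strand}. We count as edges of a strand all $j+1$ edges incident to it. Let $P_h\setminus\{x_0\}$ be the disjoint union of one element $z$ and, for each $m\in\MM$, of $m$ blocks of modulus $m$.

The maximal chains of $P_h^+$ are the \emph{short} chain $x_0\lessdot z\lessdot\infty$ and \emph{long} chains with $2j+2$ edges. In every cycle, $C^+$ and $C^-$ are either two maximal chains or the edge sets of two strands on the same side of one hub.

For a point of $\Pi$, the sum over a long chain exceeds the sum over the short chain by $2j$. So no long chain is entirely tight. Hence, in each block, either every lower strand or every upper strand has a nontight edge. If a short edge is also nontight, cutting at such edges gives a poset ideal whose indicator function lies in $V_F$, and $F$ is unbounded.

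Thus every bounded face is contained in the face $F_0$ on which both short edges are tight. The face $F_0$ is bounded by Lemma \ref{lem:zigzag}(1), and it contains the point whose other entries all equal $j/(j+1)$. Its components are $\{x_0,z,\infty\}$ and single points, so $d=\#P_h-2$.

We need an elementary estimate.

\begin{lemma}\label{lem:prob}
Consider $l$ independent random points of $\RR/\ZZ$, each uniform on a coset of $\frac1q\ZZ/\ZZ$. Let $I\subset[0,1]$ be an interval of length $\alpha<1$. The probability that the points have weakly increasing representatives in $I$ is at most $(\alpha+l/q)^l/l!$. If $\alpha\geq l/q$, it is at least $(\alpha-l/q)^l/l!$.
\end{lemma}
\begin{proof}
Each point falls in a given half-open interval of length $1/q$ with probability $1/q$. The interval $I$ is covered by $\lfloor\alpha q\rfloor+1$ consecutive such intervals and contains $\lceil\alpha q\rceil-1$ disjoint ones. So the probability lies between $\binom{\lceil\alpha q\rceil-1}lq^{-l}$ and $\binom{\lfloor\alpha q\rfloor+l}lq^{-l}$.
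\end{proof}

In the next two lemmas, $k$ is the least integer with $p^k\geq2h^3$. Then $j/p^k\leq\varepsilon/2$ and $2^k\leq4h^3$.

\begin{lemma}\label{lem:cheap}
If $h$ is large, then $\cxf(P_h,p)\geq d-m-1$ for all $m\in\MM$ and all primes $p\nmid m$.
\end{lemma}
\begin{proof}
Denote the hubs of modulus $m$ by $b_c$, $c\in\ZZ/m\ZZ$. Take a generic $\phi_0\in\TT_{F_0}$ with $\phi_0(b_c)=c/m+\beta_c$, where $0<\beta_c<\varepsilon/2$. We construct a random sequence with $p\phi_{i+1}=\phi_i$. At these hubs we prescribe
$$
\phi_i(b_c)=\frac{c_i}m+\frac{\beta_c}{p^i},\qquad\text{where }p^ic_i\equiv c\pmod m.
$$
At each of the other $d-m$ coordinates, we choose one of the $p$ preimages uniformly and independently at every step.

Let $i\geq k$. One of the hubs $b=b_c$ has $\phi_i(b)\in(1/m,1/m+\varepsilon/2)$. Suppose that $\phi_i$ increases within $(0,\phi_i(b))$ along some lower strand of $b$, and within $(\phi_i(b),1)$ along some upper strand. Then only one edge of the resulting long chain is outside $U(\sigma(\phi_i))$. Returning along the short chain, we see that $\sigma(\phi_i)\in\Omega_{F_0}$.

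Given $\phi_0,\ldots,\phi_{i-k}$, the values of $\phi_i$ on the strands are independent and uniform on cosets of $p^{-k}\ZZ/\ZZ$. Put $\alpha=1/m$ for the lower strands and $\alpha=1-1/m$ for the upper ones. By Lemma \ref{lem:prob}, each strand of $b$ has the required property with probability at least $(\alpha-\varepsilon)^j/j!$. Moreover,
$$
W(\alpha)(\alpha-\varepsilon)^j/j!\geq(1+\varepsilon)^j\geq2^h.
$$
So the conditional probability of $\sigma(\phi_i)\notin\Omega_{F_0}$ is at most $2\exp(-2^h)$. For large $h$ this is at most $2^{-k}$, whatever $p$ is.

We finish by an induction of the type used in \cite{ps}. Let $s_i$ be the probability that $\sigma(\phi_l)\in\Omega_{F_0}$ for all $l$ with $k\leq l\leq i$. Then $s_i=1$ for $i<k$, and $s_i\geq s_{i-1}-2^{-k}s_{i-k}$ for $i\geq k$. It follows that $s_i\geq s_{i-1}/2$ for all $i$, since the earlier cases give $s_{i-k}\leq2^{k-1}s_{i-1}$.

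Thus at least $(p^{d-m}/2)^n$ sequences $\phi_1,\ldots,\phi_n$ have $\sigma(\phi_l)\in\Omega_{F_0}$ for $k\leq l\leq n$. There are at most $p^{dk}$ choices of $\phi_k$. Therefore $\lambda\geq\rho(A_{F_0})\geq p^{d-m}/2\geq p^{d-m-1}$.
\end{proof}

\begin{lemma}\label{lem:costly}
Fix a prime $p$ and an integer $D\geq1$ such that $p^t\not\equiv1\pmod m$ for all $m\in\MM$ and $0<t<D$. Then $\cxf(P_h,p)<d-D/3+1$ for all large $h$.
\end{lemma}
\begin{proof}
The implied constants below depend only on $\MM$, $p$ and $D$, and the estimates are for $h\to\infty$. We bound $\rho(M_F)$ for each bounded face $F$. By Lemma \ref{lem:torus}, we may assume that $f=\dim F>d-D$.

After the short chain is contracted, every cycle of the Hasse diagram has at least $2j+2>D$ edges. So $D$ further tight edges would lower the dimension by $D$. Hence fewer than $D$ edges outside the short chain are tight. In particular, the hubs and $\infty$ lie in pairwise distinct components.

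Fix $g_0\in\Sigma_F$ and put $n=k+D-1$. Apply Lemma \ref{lem:torus} with $\theta_0\in\{0,1\}^{S(F)}$, so that $\phi_0=0$. Choose $\phi_n$ uniformly among the $p^{fn}$ solutions of $p^n\phi_n=0$, and set $\phi_i=p^{n-i}\phi_n$. We show that $\phi_n$ comes from a walk in $\Sigma_F$ with probability $O(h^{-D})$.

Suppose that it does. By Lemma \ref{lem:int}(2), for each $i$ there is a cycle $C$ with $C^-$ tight and $g_i(C)>\kappa(C)$. Since few edges are tight, $C^-$ is the short chain and $C^+$ is a long chain. So $g_i(C)\geq2j+1$, that is,
$$
\sum_{a\in C^+}(1-\theta_i(a))\leq1.
$$
The partial sums on the left are weakly increasing representatives in $[0,1]$ of the values of $\phi_i$ along $C^+$. Hence one of the following occurs at time $i$, where $m$ is the modulus of the block in question.
\begin{enumerate}
\item[(I)] The value of $\phi_i$ at some hub is within $4\varepsilon$ of $1/m$.
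\item[(II)] The values of $\phi_i$ have weakly increasing representatives in $[0,1/m-4\varepsilon]$ along some lower strand, or in $[1/m+4\varepsilon,1]$ along some upper strand.
\end{enumerate}

Let $k\leq i\leq n$, and consider (II). By Lemma \ref{lem:prob}, the strands without tight edges on one side of one hub contribute a probability of at most
$$
W(\alpha)(\alpha-3\varepsilon)^j/j!\leq2(1-\varepsilon)^j\leq2\exp(-h),
$$
where $\alpha$ is $1/m$ or $1-1/m$. The number of hubs is independent of $h$. Fewer than $D$ strands have a tight edge. Each of them has at least $j-2D$ elements that are components by themselves, so it contributes at most $1/(j-2D)!$. Thus (II) has probability $O(\exp(-h))$.

It remains to consider the event that (I) occurs at all $D$ times $k,\ldots,n$. Suppose that one hub satisfies (I) at two of these times, $i$ and $i+t$. Since $\phi_i=p^t\phi_{i+t}$, the number $(p^t-1)/m$ is within $4\varepsilon(p^t+1)$ of an integer. For large $h$ this forces $p^t\equiv1\pmod m$, contrary to the assumption. So $D$ different hubs are needed. The sequences of values at different hubs are independent, and a given hub satisfies (I) at a given time $i\geq k$ with probability at most $9\varepsilon$. The event therefore has probability $O(h^{-D})$.

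We conclude that all row sums of $M_F^n$ are $O(h^{-D}p^{dn})$. Since $p^n\leq2p^Dh^3$, they are $O(p^{(d-D/3)n})$. As $n\to\infty$ with $h$, we obtain $\rho(M_F)\leq p^{d-D/3+o(1)}$, uniformly in $F$. Now apply Theorem \ref{thm:main}(1).
\end{proof}

\begin{thm}\label{thm:order}
Let $p_1,\ldots,p_s$ be distinct primes, listed in any order, and let $K$ be a positive integer. Then there is a poset $P$ which is not pure and satisfies
$$
\cxf(P,p)>\cxf(P,p_i)+K
$$
for all $1\leq i\leq s$ and all primes $p\notin\{p_1,\ldots,p_i\}$. In particular,
$$
\cxf(P,p_1)<\cxf(P,p_2)<\cdots<\cxf(P,p_s).
$$
\end{thm}
\begin{proof}
For $i=s,s-1,\ldots,1$ in turn, choose a power $m_i>1$ of $p_1\cdots p_i$ such that $m_i>p_l^{D_l}$ for all $l>i$, and put $D_i=3(m_i+K+2)$. Let $\MM=\{m_1,\ldots,m_s\}$.

For $0<t<D_i$ we have $p_i^t\not\equiv1\pmod{m_l}$ for every $l$. Indeed, $p_i$ divides $m_l$ if $l\geq i$, and $1<p_i^t<m_l$ if $l<i$. Take $P=P_h$ with $h$ large. A prime $p\notin\{p_1,\ldots,p_i\}$ does not divide $m_i$, so Lemmas \ref{lem:cheap} and \ref{lem:costly} give
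$$
\cxf(P,p_i)+K<d-m_i-1\leq\cxf(P,p).\qedhere
$$
\end{proof}

\end{document}
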